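# The monotonicity conjecture for point evaluation in Paley–Wiener spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_{p,d}$ be the best constant in $|f(0)|^p\le C\int_{\mathbb R^d}|f|^p$ for entire functions of spherical exponential type at most $\pi$. We prove that $C_{p,d}/p^d$ is strictly decreasing on $0<p<\infty$. For $d=1$ this is the monotonicity conjecture of Brevig, Chirre, Ortega-Cerdà and Seip. We also prove a reverse inequality that is sharp as $d\to\infty$, and a two-term expansion of $C_{p,d}$ for every $p$. The case $p=1$ gives the expansion conjectured by Gorbachev. The proofs identify the analytic completion of the extremal signature with a conformal map onto an explicit domain.

## 1. Introduction

Let $d\ge1$ be an integer and $0<p<\infty$. Let $C_{p,d}$ be the least constant such that
$$|f(0)|^p\le C_{p,d}\int_{\mathbb R^d}|f(x)|^p\,dx$$
for all entire $f$ on $\mathbb C^d$ with $|f(z)|\le A_\varepsilon e^{(\pi+\varepsilon)|z|}$ for every $\varepsilon>0$. Thus $C_{p,d}^{1/p}$ is the sharp $L^p\to L^\infty$ Nikolskii constant. By Plancherel's theorem, $C_{2,d}$ is the volume of a ball of radius $1/2$. Put
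$$R_d(p)=\frac{C_{p,d}}{(p/2)^d\,C_{2,d}},\qquad B(p)=\int_0^1|2\cos\pi x|^p\,dx=\frac{\Gamma(1+p)}{\Gamma(1+p/2)^2}.$$

### Previous results

Brevig, Chirre, Ortega-Cerdà and Seip [3] posed the *monotonicity conjecture*: $C_{p,1}/p$ is strictly decreasing on $(0,\infty)$. The classical power trick gives only $R_d(kp)\le R_d(p)$ for positive integers $k$. It is proved in [3] that $R_1(p)<1$ for $p>2$ and that $R_1(0+)$ exists and lies in $[1.139,1.149]$. The inequality $R_1(p)>1$ for $1\le p<2$ is checked there numerically. Further bounds are due to Instanes [9]. Brevig, Gómez-Serrano, Ortega-Cerdà and Seip [4] proved the comparison between $p>2$ and $p=2$ for trigonometric polynomials with spectrum in a box or a simplex.

For $d=p=1$, the extremal function was studied by Hörmander and Bernhardsson [8] and characterized by Bondarenko, Ortega-Cerdà, Radchenko and Seip [1]. For $d=1$ and $p>1$, Bondarenko, Ortega-Cerdà and Seip [2] obtained a complete asymptotic expansion of its zeros. They also announce forthcoming work that includes uniqueness for $d=1$, $p<1$.

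For $p=1$ and general $d$, Dai, Gorbachev and Tikhonov [5] proved $1\le R_d(1)\le(2\sqrt{2/e})^{d(1+o(1))}$. Using differential equations special to $p=1$ [6], Gorbachev [7] proved that $R_d(1)\to\pi/2$. He conjectured that
$$R_d(1)=\frac\pi2-c_*d^{-1/3}(1+o(1))\quad\text{for some }c_*>0,\tag{1}$$
with $c_*\approx0.8$ suggested by numerical experiments.

### New results

**Theorem 1.** *For every $d\ge1$ and $0<p<q<\infty$,*
$$1<\frac{R_d(p)}{R_d(q)}<\frac{B(q)}{B(p)}.$$
*In particular, $C_{p,d}/p^d$ is strictly decreasing, and the monotonicity conjecture is true.*

The upper bound is the best one that is independent of $d$.

**Theorem 2.** *There is a strictly increasing function $\kappa$ on $(0,\infty)$, with $\kappa(2)=0$, such that for each $p>0$,*
$$R_d(p)=\frac{2}{B(p)}\Big(1+\kappa(p)\,d^{-1/3}+o(d^{-1/3})\Big)\qquad(d\to\infty).$$
*In particular, (1) holds with $c_*=-\frac\pi2\kappa(1)>0$.*

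We obtain $\kappa$ as an integral and do not evaluate it numerically.

Both theorems rest on a description of the extremal function for all $p$ and $d$. Let $\mathbb H$ be the upper half-plane. Set
$$c=\frac{\pi(d+1)}2,\qquad c_n=c+\pi pn,\qquad \delta(u)=\operatorname{dist}\big(u,\{\pm c_n:n\ge0\}\big),$$
$$\Omega=\mathbb C\setminus\{u+iv:\ \delta(u)<\pi/2,\ v\le\log\cos\delta(u)\}.$$
So $\Omega$ is the complement of the translates by $\pm c_n$ of the convex *cap* $\{|u|<\pi/2,\ v\le\log\cos u\}$. It contains $\mathbb H$ and the imaginary axis.

**Theorem 3.** *Let $W:\mathbb H\to\Omega$ be the conformal map that takes the positive imaginary axis onto the imaginary axis and satisfies $W(iy)\sim i\pi py$ as $y\to\infty$. Then*
$$C_{p,d}=\frac{2}{|\mathbb S^{d-1}|\,m},\qquad m=\pi\lim_{y\to0+}y^de^{-\operatorname{Im}W(iy)}.$$
*There is exactly one extremal function with $f(0)=1$. It is $\varphi(|x|)$, where $\varphi$ is even and entire, and*
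$$\varphi(z)^p=\frac{d\,m\,e^{-iW(z)}}{\pi(-iz)^{d+1}W'(z)}\qquad(z\in\mathbb H).$$
*The zeros $\pm t_n$ of $\varphi$ are real and simple, and $t_n=n-\frac12+\frac{d+1}{2p}+o(1)$.*

Uniqueness is known for $p\ge1$ [3, 5], and we claim no priority for the case announced in [2]. Sharper asymptotics for $t_n$ are known when $d=1$, $p\ge1$ [1, 2] and when $p=1$ [7].

### Method

Littmann and Spanier [11] prove that $\operatorname{sgn}(AB)$ is an extremal signature by viewing it as the real part of a function analytic in $\mathbb H$, a power series in the inner function $(A+iB)/(A-iB)$. The signature is thereby a periodic signature composed with a phase.

A similar structure appears here. The $L^p$ signature $|x|^{d+1}|\varphi|^{p-1}\operatorname{sgn}\varphi$ of an unknown extremal is, up to a constant, the real part of an analytic function $h/\varphi$. Extremality forces a differential equation for $h$, which produces $W$ (Section 3). It also makes $\operatorname{sgn}\varphi$ a periodic signature composed with an analytic phase (Section 4). This yields a formula for the derivative in $p$, whose sign follows by reflection in a line (Section 5).

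## 2. Minimizers

Call an entire function $f$ of one variable *admissible* if it has exponential type at most $\pi$ and $f(0)=1$. Put
$$m=m(p)=\inf_{f\text{ admissible}}\int_{\mathbb R}|f(x)|^p|x|^{d-1}dx.$$
Functions for which this integral is finite lie in $L^p(\mathbb R)$, so they are bounded on $\mathbb R$ by the Plancherel–Pólya theorem. The variations used in this section follow [8, 3].

**Lemma 4.** *The infimum is attained, and $m$ is lower semicontinuous in $p$. Every minimizer is real on $\mathbb R$, has only real zeros, and has type exactly $\pi$.*

*Proof.* Let $p_j\to p$, and let $f_j$ be admissible with $\int|f_j|^{p_j}|x|^{d-1}dx$ bounded. By Bernstein's inequality, $|f_j|\ge\frac14\|f_j\|_\infty$ on some interval of length $1/\pi$. Hence $\|f_j\|_\infty$ is bounded and $|f_j(z)|\le Ce^{\pi|\operatorname{Im}z|}$. Montel's theorem and Fatou's lemma give the first two claims.

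Let $\varphi$ be a minimizer. If it were not real, $\frac12(\varphi(z)+\overline{\varphi(\bar z)})$ would do better. If it had a nonreal zero $\zeta$, multiplication by $1-\varepsilon z^2/((z-\zeta)(z-\bar\zeta))$ would do better for small $\varepsilon>0$. If its type were less than $\pi$, a dilation would do better. ∎

Fix a minimizer $\varphi$. We use three standard facts about the Cartwright class [10, Lectures 14–17]:

- $\varphi(z)=\lim_{r\to\infty}\prod_{|t|<r}(1-z/t)$, the product being over the zeros.
- Each of $(0,r)$ and $(-r,0)$ contains $r+o(r)$ zeros.
- In $\mathbb H$, the function $\log|\varphi(z)|-\pi\operatorname{Im}z$ is the Poisson integral of its boundary values.

Differentiating the Poisson integral gives
$$\varphi'(z)/\varphi(z)\to-i\pi\quad\text{as }z\to\infty\text{ nontangentially in }\mathbb H.\tag{2}$$
Define a probability measure $d\nu=\nu(x)\,dx$ and a function $\sigma$ by
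$$\nu(x)=m^{-1}|\varphi(x)|^p|x|^{d-1},\qquad\sigma(x)=x^2\nu(x).$$

**Lemma 5.** *Every zero $t$ of $\varphi$ is simple and satisfies*
$$\int\frac{x}{x-t}\,d\nu(x)=0.\tag{3}$$

*Proof.* The function $\varphi(z)((1+\varepsilon)z-t)/(z-t)$ is admissible. Its weighted integral is $C^1$ in $\varepsilon$ near $0$, because $\varphi(x)/(x-t)$ is continuous and $|x|^{p-1}$ is locally integrable. The derivative vanishes at $\varepsilon=0$, which is (3).

Suppose that $t$ has multiplicity $k\ge2$, and let $s(z)=t(z-t)/z$. Then $(1-\varepsilon^2s^{-2})\varphi$ is admissible, so
$$\int\big(|1-\varepsilon^2s(x)^{-2}|^p-1\big)\,d\nu(x)\ge0.$$
The integrand is negative where $|s|>\varepsilon$. The image of $\nu$ under $s$ has density asymptotic to a positive multiple of $|s|^{pk}$ at $0$. Restrict to $|s|<r\varepsilon$, divide by $\varepsilon^{pk+1}$, and let $\varepsilon\to0$. This gives
$$\int_0^r\big(|1-s^{-2}|^p-1\big)s^{pk}\,ds\ge0\qquad(r>1).$$
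If $pk\ge1$, the left side tends to $-\infty$ as $r\to\infty$. If $pk<1$, integrate by parts and substitute $s\mapsto1/s$ on $(1,\infty)$. The limit is then
$$-\frac{2p}{pk+1}\int_0^1\big(s^{-pk}-s^{p(k-2)}\big)(1-s^2)^{p-1}\,ds<0.$$
Both cases are contradictory. ∎

Write the zeros as $\dots<t_{-1}<0<t_1<\dots$. Put $t_0=0$ and $X=\{t_n:n\in\mathbb Z\}$.

## 3. The conformal map

For $z\notin\mathbb R$ define
$$h(z)=i\int\frac{zx}{z-x}\,d\nu(x)=-iz+iz^2\int\frac{d\nu(x)}{z-x},\qquad L(z)=p\frac{\varphi'(z)}{\varphi(z)}+\frac{d+1}z.$$
In $\mathbb H$ we have $\operatorname{Im}L<0$ and
$$\operatorname{Re}h(z)=\int\frac{\operatorname{Im}z}{|z-x|^2}\,\sigma(x)\,dx>0.$$
The density $\nu$ is locally Hölder continuous. By the Plemelj–Privalov theorem, so is $h$ up to $\mathbb R$ from either side, with jump $2\pi\sigma$. On $\mathbb R$ we use the values from above, so $\operatorname{Re}h=\pi\sigma$. By (3), $h$ vanishes at every zero of $\varphi$. Also $h(z)=-iz+O(z^2)$ at $0$.

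The next proof uses the classical Liouville argument for Cauchy transforms of weights with a meromorphic logarithmic derivative.

**Lemma 6.** *We have $h'-Lh=id$. Moreover, $h(z)\to d/(\pi p)$ as $z\to\infty$ nontangentially in $\mathbb H$.*

*Proof.* Let $G=h'-Lh$. On a component $I$ of $\mathbb R\setminus X$, the function $\sigma$ has an analytic continuation $\sigma_I$ with $\sigma_I'=L\sigma_I$. The continuation of $h$ from above through $I$ is $h+2\pi\sigma_I$. Hence $G$ is single-valued and analytic on $\mathbb C\setminus X$.

Near $t\in X$, both $h$ and the adjacent $\sigma_I$ are $O(|z-t|^\eta)$ for some $\eta>0$. Cauchy's estimate for the continuation, on a disc of radius $|z-t|/2$, gives $h'=O(|z-t|^{\eta-1})$. The same bound holds for $G$, so $G$ is entire.

The Herglotz representations of $h$ and $L$ give $|G(z)|\le C(1+|z|)^4/|\operatorname{Im}z|^2$. Apply the maximum principle to $(z^2-r^2)^2G(z)$ on $|z|\le r$, noting that $|z^2-r^2|=2r|\operatorname{Im}z|$ on the circle. It follows that $G$ is a polynomial.

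By dominated convergence, both
$$\frac{h(iy)}y=\int\frac{x\,d\nu(x)}{x-iy}\qquad\text{and}\qquad ih'(iy)=\int\frac{x^2\,d\nu(x)}{(x-iy)^2}$$
tend to $0$ as $y\to\infty$ and to $1$ as $y\to0$. By (2), $L(iy)\to-i\pi p$. So $G(iy)=o(y)$, and $G$ is constant. Letting $y\to0$ gives $G=-i+i(d+1)=id$.

Finally, $h=(h'-id)/L\to d/(\pi p)$ along the imaginary axis. Since $\operatorname{Re}h>0$, Lindelöf's theorem makes this limit nontangential. ∎

In $\mathbb H$, take the principal logarithms of $h$ and $-iz$, and the branch of $\log\varphi$ that vanishes at $0$. Define
$$\Phi(z)=\frac{m\,h(z)}{\pi(-iz)^{d+1}\varphi(z)^p},\qquad W=-i\log\Phi.\tag{4}$$
By Lemma 6,
$$W'=\frac dh,\qquad\Phi'=\frac{i\,d\,m}{\pi(-iz)^{d+1}\varphi^p}.\tag{5}$$
Let $X_\infty=\{0\}$ if $p<1$, and $X_\infty=X$ if $p\ge1$.

**Proposition 7.** *$W$ maps $\mathbb H$ conformally onto $\Omega$. It extends to a homeomorphism of $\overline{\mathbb H}\setminus X_\infty$ onto $\overline\Omega$, with closures taken in $\mathbb C$.*

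*Proof.* Since $\operatorname{Re}W'>0$ and $\mathbb H$ is convex, $W$ is injective (Noshiro–Warschawski).

*Step 1: boundary values.* On $\mathbb R\setminus X$ let $\beta=\arg h\in(-\pi/2,\pi/2)$. Then $|\Phi|=|h|/(\pi\sigma)=1/\cos\beta$. For $n\ge0$ we have $\arg\varphi=-\pi n$ on $(t_n,t_{n+1})$, so there
$$W=c_n+\beta+i\log\cos\beta.\tag{6}$$
The same formula holds on $(t_{-n-1},t_{-n})$ with $-c_n$ in place of $c_n$. On each interval $\beta'=\operatorname{Re}W'>0$.

Near a zero $t$, (5) shows that $\Phi'$ is $(z-t)^{-p}$ times a nonvanishing analytic function.

If $p\ge1$, it follows that $|\Phi|\to\infty$ at $t$. Thus $\operatorname{Im}W\to-\infty$, and $\beta(t\mp)=\pm\pi/2$. The same holds at $0$ for every $p$.

If $p<1$, then $\Phi$ is continuous at $t$ and $|\Phi(t)|\ge1$. So $W$ is continuous at $t$. By (6), the limits $\beta(t-)$ and $\beta(t+)$ differ by $\pi p$ and have the same cosine. Hence $\beta(t\mp)=\pm\pi p/2$.

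In both cases $W$ maps $\mathbb R\setminus X_\infty$ bijectively onto $\partial\Omega$, and $W\to\infty$ at the points of $X_\infty$.

*Step 2: $W(z)\to\infty$ as $z=x+iy\to\infty$.* In the sector $y\ge|x|$, Lemma 6 gives $W(z)\sim\pi pz$. For $0<y\le x$,
$$\arg\varphi(iy)-\arg\varphi(x+iy)=\sum_{n\neq0}\int_0^x\frac{y\,ds}{(s-t_n)^2+y^2}\ge\frac\pi4\,\#\{n:0<t_n<x\}.$$
By (2), $\arg\varphi(iy)=o(x)$ uniformly for $y\le x$. Since $\operatorname{Re}W=-p\arg\varphi+O(1)$, we get $\operatorname{Re}W\to+\infty$ in this sector. The sector $0<y\le-x$ is treated in the same way.

*Step 3: the image.* A conformal map takes none of its boundary values, so $W(\mathbb H)$ misses $\partial\Omega$. It is connected and meets $\Omega$, so it lies in $\Omega$. By Steps 1 and 2, $W$ is proper on $\overline{\mathbb H}\setminus X_\infty$. Hence $W(\mathbb H)$ is closed in $\Omega$, and so equals $\Omega$. The extension is a proper continuous bijection, hence a homeomorphism. ∎

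**Proof of Theorem 3, apart from the asymptotics of $t_n$.** Suppose two minimizers give maps $W_1$ and $W_2$. The automorphism $W_2^{-1}\circ W_1$ of $\mathbb H$ takes each interval $(t_n,t_{n+1})$ of the first onto the corresponding interval of the second. It therefore fixes $0$ and $\infty$, and is a dilation. Since $W_j(iy)\sim i\pi py$, it is the identity. The minimizers have the same zeros, so they coincide.

In particular $\varphi$ is even. Thus $h$ and $\varphi$ are positive on the positive imaginary axis, which $W$ maps onto the imaginary axis. So $W$ is the map in Theorem 3. The formulas for $m$ and $\varphi^p$ follow from (4), (5) and $h(iy)\sim y$ as $y\to0$.

Now let $f$ be a competitor in $d$ variables with $f(0)=1$. Its restriction to each line through $0$ is admissible, so
$$\int_{\mathbb R^d}|f|^p=\frac12\int_{\mathbb S^{d-1}}\int_{\mathbb R}|f(t\theta)|^p|t|^{d-1}\,dt\,d\theta\ge\frac{|\mathbb S^{d-1}|}2\,m.$$
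Equality holds exactly when $f(x)=\varphi(|x|)$. Since $\varphi$ is even, this function extends to an entire function of spherical type $\pi$. ∎

## 4. Comparison with the periodic signature

Put $F=W^{-1}$. Since $\operatorname{Re}W$ increases on horizontal lines, $F$ maps $\Omega\cap\{\operatorname{Re}w>0\}$ onto the open first quadrant $Q$. The derivative $F'=h(F)/d$ has positive real part. By Lemma 6 and Lindelöf's theorem,
$$F'(w)\to1/(\pi p)\quad\text{as }w\to\infty\text{ nontangentially in }\mathbb H.\tag{7}$$

Let $\mu=\mu(p)=2^{-p}B(p)$. Let $h_0$ be the bounded $1$-periodic analytic function in $\mathbb H$ with
$$\operatorname{Re}h_0(x)=|\cos\pi x|^p,\qquad h_0(i\infty)=\mu.$$
It is Hölder continuous up to $\mathbb R$, and by symmetry it is real on the lines $\operatorname{Re}\zeta\in\frac12\mathbb Z$. So $h_0(0)=1$ and $h_0(n+\frac12)=0$.

Extend $h_0$ by $h_0(\bar\zeta)=-\overline{h_0(\zeta)}$. As in Lemma 6, $h_0'+\pi p\tan(\pi\zeta)h_0$ is entire. It is periodic and bounded, so it equals its limit $i\pi p\mu$ at $i\infty$. Put
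$$g=\frac{h_0}{\pi p\mu},\qquad S(\zeta)=c-i\log\frac{h_0(\zeta)}{\cos^p\pi\zeta},$$
with the branch for which $S(0)=c$. Then $S'=1/g$ and $g(i\infty)=1/(\pi p)$. Solving the differential equation on the imaginary axis gives
$$g(iy)=\cosh^p(\pi y)\int_y^\infty\cosh^{-p}(\pi t)\,dt\ \ge\ \frac1{\pi p}.\tag{8}$$
Thus $S(iy)=c+iv(y)$, where $v(0)=0$ and $v'(y)=1/g(iy)$.

On $(n-\frac12,n+\frac12)$, the function $S$ has the form (6) with $\beta=\arg h_0$. Also $(e^{iS})'$ is a constant multiple of $\cos^{-p}\pi\zeta$, and $S(\zeta+1)=S(\zeta)+\pi p$. So Steps 1 and 3 of Proposition 7 apply unchanged, and Step 2 is immediate. Hence $S$ maps $\mathbb H$ conformally onto the complement of the caps centred at $c+\pi p\mathbb Z$. In particular, it maps $Q$ onto $\Omega\cap\{\operatorname{Re}w>c\}$.

Define
$$T=F\circ S:Q\to Q,\qquad x_0=T(0)=F(c)\in(0,t_1).$$

**Lemma 8.** *$T$ is analytic on $\overline Q$ and increasing on $[0,\infty)$. Its derivative has no zeros, and $T'(\zeta)\to1$ uniformly as $\zeta\to\infty$ in $\overline Q$. Moreover,*
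$$t_n=T(n-\tfrac12)=n-\tfrac12+\frac{d+1}{2p}+o(1),$$
$$T(\zeta)^{d+1}\varphi(T(\zeta))^p=\frac{d\,m}{\pi^2p\mu}\,T'(\zeta)\cos^p\pi\zeta.\tag{9}$$

*Proof.* Away from the half-integers, $T$ has real boundary values on $(0,\infty)$. Reflect $T$ across this axis. Since $\operatorname{Re}T>0$, the singularities at the half-integers are removable. The boundary correspondence gives $T(n-\frac12)=t_n$. Since $\operatorname{Im}T>0$ in $Q$, we have $T'>0$ on $(0,\infty)$. At all other points of $\overline Q$, both $S$ and $F$ are locally conformal.

By (7),
$$\operatorname{Re}T(iy)=\int_0^c\operatorname{Re}F'(u+iv(y))\,du\longrightarrow\frac c{\pi p}=\frac{d+1}{2p}.$$
In the right half-plane, the positive harmonic function $\operatorname{Re}T$ equals $\alpha\operatorname{Re}\zeta$ plus the Poisson integral of these bounded boundary values, for some $\alpha\ge0$. Hence $T(x)=\alpha x+\frac{d+1}{2p}+o(1)$ as $x\to+\infty$. Since $t_n\sim n$, we have $\alpha=1$.

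Thus $\operatorname{Re}(T(\zeta)-\zeta)$ is bounded, and $T'(\zeta)=1+O(1/\operatorname{Re}\zeta)$. In the sector $\pi/4\le\arg\zeta\le\pi/2$, (7) gives $T'=F'(S)/g\to1$.

Finally, $h(T)=d\,F'(S)=d\,T'g$. Inserting this in $\Phi(T)=e^{iS}$ gives (9). ∎

This completes the proof of Theorem 3. By (9), $|x|^{d+1}|\varphi(x)|^p$ is bounded on $\mathbb R$. Therefore
$$I(q):=\int_{\mathbb R}|\varphi(x)|^q|x|^{d-1}dx<\infty\qquad\text{for }q>\frac{pd}{d+1}.\tag{10}$$

## 5. Proof of Theorem 1

The logarithmic derivative of $q^dI(q)$ at $q=p$ is
$$E(p)=\frac dp+\int\log|\varphi|\,d\nu.$$
We shall show that $0<E(p)<\lambda(p)$, where
$$\lambda=B'/B=\log2+\mu'/\mu.$$

Put $K=F'/F$ and $\ell=T'/T=K(S)/g$. Let $g_1=(\partial_ph_0)/(\pi p\mu)$. This is the bounded periodic analytic function that is real on the imaginary axis and satisfies
$$\operatorname{Re}g_1(x)=\operatorname{Re}g(x)\,\log|\cos\pi x|\qquad(x\in\mathbb R).$$
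On $0<y<\infty$ define a function and a measure by
$$\omega(y)=\frac{y/p+g_1(iy)}{g(iy)}-\log\cosh\pi y,$$
$$d\rho(y)=-\frac{2d}\pi\operatorname{Im}\big(\ell(iy)^2\big)\,g(iy)\,dy=-\frac{2d}\pi\operatorname{Im}\big(K(c+iv(y))^2\big)\,dv(y).$$

**Lemma 9.** *We have*
$$E(p)=\lim_{Y\to\infty}\int_0^Y\omega\,d\rho,\qquad\int_0^\infty d\rho=1-\nu([-x_0,x_0]).$$

*Proof.* On the real axis, $\pi\,d\nu=\operatorname{Re}(h(z)z^{-2}dz)$. Under the substitution $z=T(\zeta)$,
$$h(z)z^{-2}\,dz=d\cdot g(\zeta)\ell(\zeta)^2\,d\zeta.$$
Let $\Lambda(\zeta)=\log\varphi(T(\zeta))-\log\cos\pi\zeta$. By (9), $\Lambda$ is analytic on $\overline Q$, real on $[0,\infty)$, and $O(\log|\zeta|)$ at infinity. By Lemma 8, $\zeta\ell(\zeta)\to1$ in $\overline Q$. We may therefore rotate the path of integration:
$$\int_{x_0}^\infty\log|\varphi|\,d\nu=\frac d\pi\operatorname{Re}\int_0^\infty(\Lambda g+g_1)\ell^2\,d\zeta=\frac d\pi\operatorname{Re}\int_0^{i\infty}(\Lambda g+g_1)\ell^2\,d\zeta.\tag{11}$$

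Next let $\mathcal C_Y$ be the closed contour made of the following four arcs:

1. the segment $[0,x_0]$;
2. the arc $T(i[0,Y])$;
3. the image under $F$ of the segment from $c+iv(Y)$ to $iv(Y)$;
4. the imaginary axis from $F(iv(Y))$ down to $0$.

Integrate $\log\varphi(z)\,h(z)z^{-2}$ around $\mathcal C_Y$. The integrand is bounded near $0$. By (2), (7) and Lemma 6, the third arc has bounded length and the integrand is $O(1/Y)$ on it. The fourth arc contributes a purely imaginary number. Hence
$$\int_0^{x_0}\log\varphi\,d\nu=-\frac d\pi\lim_{Y\to\infty}\operatorname{Re}\int_0^{iY}(\Lambda+\log\cos\pi\zeta)\,g\ell^2\,d\zeta.\tag{12}$$
Adding (11) and (12) cancels $\Lambda$. By evenness,
$$\int\log|\varphi|\,d\nu=-\frac{2d}\pi\lim_{Y\to\infty}\int_0^Y\big(g_1(iy)-g(iy)\log\cosh\pi y\big)\operatorname{Im}\big(\ell(iy)^2\big)\,dy.$$

Now integrate $\zeta\ell(\zeta)^2$ around a large quarter disc and take imaginary parts. The real axis contributes nothing, and the circular arc contributes $\pi/2+o(1)$. So
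$$\frac dp=-\frac{2d}\pi\lim_{Y\to\infty}\int_0^Y\frac yp\operatorname{Im}\big(\ell(iy)^2\big)\,dy.$$
The last two formulas add up to the first assertion.

For the second, integrate $h(z)z^{-2}=-i/z+O(1)$ around $\mathcal C_Y$, indented at $0$ by a small clockwise quarter circle. The indentation contributes $-\pi/2$ in the limit. Taking real parts gives
$$\pi\nu([0,x_0])+\frac\pi2\int_0^\infty d\rho-\frac\pi2=0.\qquad∎$$

**Lemma 10.** *Let $a=\arg F$ and $w=u+iv$. Then $a_v>0$ in $\Omega\cap\{u>0\}$, and $a_u<0$ on the ray $\{c+iv:v>0\}$. Consequently $\rho$ has a strictly positive density.*

*Proof.* We have $K=a_v+ia_u$, so $-\operatorname{Im}K^2=-2a_ua_v$. Since $\nu$ is even,
$$K(W(z))=\frac{h(z)}{d\cdot z}=\frac id\int\frac{x^2}{z^2-x^2}\,d\nu(x).$$
This has positive real part for $z\in Q$. Thus $a_v>0$.

For $a_u$ we use Alexandrov's reflection method. Let $D=\Omega\cap\{c<u<2c\}$ and $w^*=2c-\bar w$. For $0\le s\le c$ we have
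$$\delta(c+s)\le s=\delta(c-s).$$
Hence $w\in D$ implies $w^*\in\Omega$. The function $a(w^*)-a(w)$ is bounded and harmonic in the connected set $D$, and continuous on $\overline D$. Its boundary values are:

- zero on $u=c$;
- nonnegative on $\partial\Omega$, where $a(w)=0$;
- positive on $u=2c$, where $a(w^*)=\pi/2>a(w)$.

By the maximum principle for bounded harmonic functions, it is positive in $D$. Hopf's lemma on the ray $u=c$, $v>0$ gives $-2a_u>0$. ∎

**Lemma 11.** *For $y>0$ we have $0<\omega(y)<\lambda$ and*
$$\lambda-\omega(y)\le\int_{\pi y}^\infty\frac{t\,dt}{\cosh^2t}.$$

*Proof.* Put $s=\pi y$ and $J=\int_s^\infty\cosh^{-p}t\,dt$. By (8), $h_0(iy)=p\mu J\cosh^ps$. Since $g_1/g=\partial_p\log h_0$,
$$\omega(y)=\frac{\mu'}\mu+\frac1J\Big(\frac{s\cosh^{-p}s+J}p+\partial_pJ\Big).$$
Integration by parts gives $s\cosh^{-p}s+J=p\int_s^\infty t\tanh t\,\cosh^{-p}t\,dt$. Therefore
$$\omega(y)=\frac{\mu'}\mu+\frac1J\int_s^\infty\chi(t)\cosh^{-p}t\,dt,\qquad\chi(t)=t\tanh t-\log\cosh t.$$
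Here $\chi'(t)=t/\cosh^2t>0$ and $\chi(\infty)=\log2$. The last term in $\omega$ is a weighted average of $\chi$ over $(s,\infty)$. It is thus strictly increasing in $s$, and lies between $\chi(s)$ and $\log2$. Finally, $\omega(0)=g_1(0)/g(0)=0$. ∎

Lemmas 9–11 give
$$0<E(p)<\lambda(p).\tag{13}$$

To finish, let $M(p)=\log(p^dm(p))$. We have $m(q)\le I(q)$, with equality at $q=p$. So (10) gives
$$M(q)\le M(p)+E(p)(q-p)+o(|q-p|)\qquad(q\to p).\tag{14}$$
Together with Lemma 4, this shows that $M$ is continuous.

By (13) and (14), the lower left Dini derivative of $M$ is everywhere positive, and the upper right Dini derivative of $M-\log B$ is everywhere negative. Thus $M$ is nondecreasing and $M-\log B$ is nonincreasing. In particular, $M$ is locally Lipschitz. By (14), $M'=E$ wherever $M'$ exists. Hence
$$\log\frac{R_d(p)}{R_d(q)}=M(q)-M(p)=\int_p^qE(r)\,dr.\tag{15}$$
Theorem 1 follows from (13) and (15). ∎

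## 6. Proof of Theorem 2

Let
$$\Sigma=\{u+i\log\cos u:-\pi/2<u<0\}.$$
Then $W$ maps $(0,x_0)$ onto $c+\Sigma$. Along this curve $K\,dw$ is real, so
$$\pi\,d\nu=d\cdot\operatorname{Re}(K^2dw)=d\cdot|K|^2\,du.$$
Write $K_d(w)=K(c+w)$. Lemma 9 gives the exact identity
$$\lambda-E=\frac{2d}\pi\left[\lambda\int_\Sigma|K_d|^2\,du+\int_0^\infty(\lambda-\omega(y))\Big(-\operatorname{Im}K_d(iv(y))^2\Big)\,dv(y)\right].\tag{16}$$
Both integrands are nonnegative, and $\lambda$, $\omega$, $v$ do not depend on $d$. We find the limit of $c^{2/3}K_d$ as $d\to\infty$. Constants below are independent of $d$ and uniform for $p$ in compact subsets of $(0,\infty)$.

**The limit domain.** Let $\Omega_\infty$ be the complement of the caps centred at $\pi pn$, $n\ge0$. It is simply connected, and
$$(\Omega\cap\{\operatorname{Re}w>0\})-c=\Omega_\infty\cap\{\operatorname{Re}w>-c\}.$$
Let $Z:\Omega_\infty\to\mathbb H$ be conformal, with $Z(0)=0$ and $Z(iv)\to\infty$ as $v\to+\infty$. It maps $\Sigma$ onto the negative axis, so $\pi^{-1}\arg Z$ is the harmonic measure of $\Sigma$.

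We use Beurling's estimate. In a simply connected domain, Brownian motion started at distance $r_0$ from the boundary reaches distance $r$ from its starting point before exiting with probability at most $C(r_0/r)^{1/2}$. For $t\ge1$ it gives
$$\arg Z(t)\le Ct^{-1/2},\qquad\pi-\arg Z(-\pi/2-it)\le Ct^{-1/2}.$$
Indeed, both points are at bounded distance from $\partial\Omega_\infty$. A path from the first must go a distance $t$ to reach $\Sigma$. A path from the second must pass above the first cap to reach $\partial\Omega_\infty\setminus\Sigma$.

The sector $0<\arg(w+\pi/2)<3\pi/2$ lies in $\Omega_\infty$, and $\xi=(w+\pi/2)^{2/3}$ maps it onto $\mathbb H$. As a function of $\xi$, the bounded harmonic function $\arg Z-\arg\xi$ has boundary values $\vartheta(t)=O((1+|t|)^{-3/4})$. After multiplying $Z$ by a positive constant, we therefore have
$$\log\frac{Z(w)}\xi=\frac1\pi\int_{\mathbb R}\frac{\vartheta(t)}{t-\xi}\,dt.$$
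If $\operatorname{Re}w\le-\pi$, then $\operatorname{Im}\xi\ge C^{-1}|\xi|^{-1/2}$, and the integral is $O(|\xi|^{-3/4}\log|\xi|)$ for large $|\xi|$. If $|\operatorname{Re}w|\le4$ and $\operatorname{Im}w\ge1$, the integral is bounded. Thus
$$Z(w)\sim w^{2/3}\qquad(w\to\infty,\ \operatorname{Re}w\le-\pi),\tag{17}$$
$$|Z(w)|\le C|w|^{2/3}\qquad(|\operatorname{Re}w|\le4,\ \operatorname{Im}w\ge1).\tag{18}$$

**Convergence.** Let $D_d$ be the plane with $Z(\{\operatorname{Re}w\le-c\})$ and its mirror image in $\mathbb R$ removed. Put
$$\Psi_d(\xi)=\log\frac{F(c+Z^{-1}(\xi))}{x_0}.$$
This maps $D_d\cap\mathbb H$ conformally onto the strip $0<\operatorname{Im}\Psi<\pi/2$. It has real boundary values on $\mathbb R$ outside a discrete set. After reflection, the points of this set are removable because $\operatorname{Im}\Psi_d$ is bounded. So $\Psi_d$ maps $D_d$ conformally onto $|\operatorname{Im}\Psi|<\pi/2$, with $\Psi_d(0)=0$ and $\Psi_d'(0)>0$.

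By (17), the domains $c^{-2/3}D_d$ converge in the sense of Carathéodory to the complement of $\{w^{2/3}:\operatorname{Re}w\le-1\}$ and its mirror image. By the kernel theorem, $\Psi_d(c^{2/3}\xi)$ converges near $0$ to a conformal map. Its derivative at $0$ is an absolute constant $A>0$. Since $K_d=\Psi_d'(Z)Z'$,
$$c^{2/3}K_d(w)\to AZ'(w)\qquad(w\in\Sigma\cup i[0,\infty)).\tag{19}$$

**Domination.** For large $d$, the domain $D_d$ contains the disc $|\xi|<\frac12c^{2/3}$. On $D_d$ we have $|\operatorname{Im}\Psi_d|<\pi/2$, and $\Psi_d(0)=0$. Hence
$$a(c+w)\le Cc^{-2/3}|Z(w)|\qquad(w\in\Omega_\infty,\ \operatorname{Re}w>-c).$$
By (18) and the inequality $a_v>0$ of Lemma 10,
$$0\le a(c+w)\le Cc^{-2/3}(1+|w|)^{2/3}\qquad(w\in\Omega_\infty,\ |\operatorname{Re}w|\le4).$$

Each cap is a union of discs of a fixed radius, so $\Omega$ satisfies a uniform exterior disc condition. Also $a$ vanishes on the right half of $\partial\Omega$. The usual barrier and interior estimates therefore bound $|\nabla a|$ at a point by a constant times the supremum of $a$ within distance $2$. Since $|K|=|\nabla a|$,
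$$c^{2/3}|K_d(w)|\le C(1+|w|)^{2/3}\qquad(w\in\Sigma\cup i[0,\infty)).\tag{20}$$

The weights in (16) decay exponentially. On $\Sigma$ this holds because $u=-\arccos e^{\operatorname{Im}w}$. On the ray it follows from Lemma 11 and the bound $v'(y)\le\pi p$ in (8).

Since $c\sim\pi d/2$, (19), (20) and dominated convergence give $d^{1/3}(\lambda(p)-E(p))\to\gamma(p)$, where
$$\gamma(p)=\Big(\frac2\pi\Big)^{7/3}A^2\left[\lambda\int_\Sigma|Z'|^2\,du+\int_0^\infty(\lambda-\omega(y))\Big(-\operatorname{Im}Z'(iv(y))^2\Big)\,dv(y)\right].$$
The first term is positive. The second is a limit of nonnegative terms. Hence $\gamma(p)>0$.

By (20), $d^{1/3}(\lambda-E)$ is also bounded locally uniformly in $p$. Using (15), $R_d(2)=1$, $B(2)=2$, and dominated convergence once more,
$$d^{1/3}\log\frac{B(p)R_d(p)}2=\int_2^pd^{1/3}\big(\lambda(r)-E(r)\big)\,dr\longrightarrow\int_2^p\gamma(r)\,dr=:\kappa(p).$$
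The function $\kappa$ is strictly increasing and $\kappa(2)=0$. Since $B(1)=4/\pi$, the case $p=1$ is (1). ∎

## References

1. A. Bondarenko, J. Ortega-Cerdà, D. Radchenko, K. Seip, *The Hörmander–Bernhardsson extremal function*, arXiv:2504.05205.
2. A. Bondarenko, J. Ortega-Cerdà, K. Seip, *The zeros of point evaluation extremals in Paley–Wiener spaces*, arXiv:2610.19132.
3. O. F. Brevig, A. Chirre, J. Ortega-Cerdà, K. Seip, *Point evaluation in Paley–Wiener spaces*, J. Anal. Math. 153 (2024), 595–670.
4. O. F. Brevig, J. Gómez-Serrano, J. Ortega-Cerdà, K. Seip, *Contractivity of Rudin's diagonal restriction operator for $H^p$ of the polydisc*, arXiv:2610.16227.
5. F. Dai, D. Gorbachev, S. Tikhonov, *Estimates of the asymptotic Nikolskii constants for spherical polynomials*, arXiv:1907.03832.
6. D. V. Gorbachev, *The Nikolskii constant in arbitrary dimension*, arXiv:2608.22578. See also the independent work *The Hörmander–Bernhardsson function in higher dimensions*, arXiv:2608.22198.
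7. D. V. Gorbachev, *Exact asymptotics of the multidimensional Nikolskii constant*, arXiv:2609.06240.
8. L. Hörmander, B. Bernhardsson, *An extension of Bohr's inequality*, in: Boundary Value Problems for Partial Differential Equations and Applications, Masson, 1993.
9. S. M. Instanes, *An optimization problem and point-evaluation in Paley–Wiener spaces*, arXiv preprint.
10. B. Ya. Levin, *Lectures on Entire Functions*, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.
11. F. Littmann, M. Spanier, *Extremal signatures*, arXiv preprint, 2016.
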